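\documentclass[a4paper,11pt]{article}

\usepackage[in]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks = true, citecolor = blue}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\fbs}{fbs}
\DeclareMathOperator{\CRA}{CRA}
\DeclareMathOperator{\CWA}{CWA}
\DeclareMathOperator{\CKA}{CKA}
\DeclareMathOperator{\CMM}{CMM}
\DeclareMathOperator{\val}{val}

\title{A Short Proof of the Equivalence \\ of the Classical Adversary Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Ambainis, Kokainis, Pr\=usis, Vihrovs and Zajakins that, on total functions, the classical adversary bounds agree with fractional block sensitivity up to constant factors.
The proof covers the whole theorem, including its relations for partial functions.
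The hardest step of the known proof rests on incompressibility and the symmetry of information for Kolmogorov complexity.
We replace it by the inequality $\min\{a,b\}\max\{s,t\} \leq as+bt$, averaged over pairs of inputs.

This also makes the theorem sharper: the relational adversary bound is at most twice the minimax bound, and hence at most twice the fractional block sensitivity if the function is total.
For partial functions, the constant 2 is optimal.
\end{abstract}

\section{Introduction}

In the query model, an algorithm evaluates a known function $f : S \to H$ on an unknown string $x \in S \subseteq G^n$, and pays one unit for each letter of $x$ that it reads.
An adversary method bounds this cost from below by considering pairs of inputs that the algorithm has to tell apart.

Several such methods are available for randomized algorithms.
Aaronson introduced the relational bound $\CRA(f)$ \cite{Aar06}.
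Laplante and Magniez \cite{LM04} gave a classical form $\CWA(f)$ of the weighted bound of Ambainis \cite{Amb03}, as well as the Kolmogorov complexity bound $\CKA(f)$ and, implicitly, the minimax bound $\CMM(f)$.
Ambainis, Kokainis, Pr\=usis, Vihrovs and Zajakins \cite{AKPVZ21} added the rank-1 relational bound $\CRA_1(f)$ and arranged all five in a hierarchy.
They showed that for total $f$ the hierarchy collapses to the fractional block sensitivity $\fbs(f)$ of Tal and of Gilmer, Saks and Srinivasan \cite{Tal13,GSS16}.
The purpose of this paper is to simplify the proof of their theorem.

\subsection{Known Proofs}

The proof in \cite{AKPVZ21} follows the route
\begin{equation*}
\fbs(f) \leq \CRA_1(f) \leq \CRA(f) = \CWA(f) = O(\CKA(f)), \qquad \CKA(f) = \Theta(\CMM(f)).
\end{equation*}
For total functions, it then rewrites $\CMM(f)$ as a program over unnormalized weights.
An intersection lemma of Kulkarni and Tal \cite[Lemma 6.2]{KT16} identifies this program with fractional certificate complexity, which equals $\fbs(f)$ by duality.

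The difficult link is $\CWA(f) = O(\CKA(f))$, which is quoted from \cite[Theorem 2]{LM04}.
There, the weights are turned into three kinds of probability distributions.
Shannon's coding theorem supplies an incompressible pair $(x,y)$, and Shannon--Fano codes bound the complexities $K(x)$ and $K(y \mid x,i)$.
The symmetry of information for prefix complexity then gives a lower bound on $K(i \mid x)$ that involves $K(i \mid x,y,K(x,y))$, and this last term is removed by Kraft's inequality.
As a result, even the comparison of the combinatorial measures $\CRA(f)$ and $\fbs(f)$ passes through a universal Turing machine, and its constant is left unspecified.

In the quantum setting, \v{S}palek and Szegedy \cite{SS06} compare the weighted and minimax bounds without Kolmogorov complexity, but they use the spectral bound and semidefinite duality.
In the classical setting, later work has characterized $\CMM(f)$ for partial Boolean functions by a fractional version of critical block sensitivity \cite{ABK21} and by certificate games \cite{CGGLMS22}.
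These results concern the minimax bound, and we know of no other published proof of the difficult link.

\subsection{Our Results}

We prove directly that $\CWA(f) \leq 2\CMM(f)$ for every partial function (Proposition~\ref{prop:average}).
The proof consists of one inequality between four numbers and one expectation.
Kraft's inequality gives $\CMM(f) \leq \CKA(f)$, so the difficult link follows at once.
Incompressibility and the symmetry of information are no longer needed, and Kolmogorov complexity appears only in the one statement that is about $\CKA(f)$.

We also work with probability distributions throughout, treating $1/\fbs(f,x)$ as the value of a game.
The optimal strategy of one player gives a rank-1 relation, and that of the other gives a solution for the minimax bound.
This removes the two intermediate programs mentioned above.
The only outside results that we use are von Neumann's minimax theorem, Kraft's theorem and the existence of an optimal prefix machine.

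For total functions we obtain the explicit bounds
\begin{equation*}
\fbs(f) = \CMM(f) \leq \CRA_1(f) \leq \CRA(f) = \CWA(f) \leq 2\fbs(f).
\end{equation*}
Section~\ref{sec:tight} shows that the constant in Proposition~\ref{prop:average} cannot be lowered for partial functions.

The new step is Proposition~\ref{prop:average}.
It is close in spirit to Aaronson's analysis of the progress made by one query \cite{Aar06}, and to the counting argument with which Zhang limits the quantum weighted bound by certificate complexity \cite{Zha05}.
The remaining steps use known ideas, and we prove them in full.
Proposition~\ref{prop:easy} follows \cite{AKPVZ21}, Proposition~\ref{prop:coding} follows \cite{LM04,SS06,AKPVZ21}, and the hybrid argument in Proposition~\ref{prop:total} is the intersection lemma of \cite{KT16} in normalized form.

\section{Preliminaries}

Let $G$ and $H$ be finite alphabets, let $S \subseteq G^n$, and let $f : S \to H$ be non-constant.
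We call $f$ \emph{total} if $S = G^n$.
Write
\begin{equation*}
\Delta(x,y) = \{i \in [n] \mid x_i \neq y_i\} \qquad \text{and} \qquad Y_x = \{y \in S \mid f(y) \neq f(x)\}.
\end{equation*}
For a probability distribution $q$ on $[n]$ and a set $B \subseteq [n]$, write $q(B) = \sum_{i \in B} q(i)$.

\paragraph{Fractional block sensitivity.}
The \emph{sensitive blocks} of $x \in S$ are the sets $\Delta(x,y)$ with $y \in Y_x$.
A non-negative weighting of these blocks is \emph{feasible} if, for each index, the blocks containing it have total weight at most 1.
The largest total weight of a feasible weighting is $\fbs(f,x)$, and $\fbs(f) = \max_{x \in S} \fbs(f,x)$.

We use this definition in the form
\begin{equation} \label{eq:game}
\frac{1}{\fbs(f,x)} = \min_{\mu} \max_{i \in [n]} \Pr_{y \sim \mu}[x_i \neq y_i] = \max_{q} \min_{y \in Y_x} q(\Delta(x,y)),
\end{equation}
where $\mu$ and $q$ range over probability distributions on $Y_x$ and $[n]$.
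For the first equality, write a weighting of total weight $W > 0$ as $W$ times the distribution of $\Delta(x,y)$ for $y \sim \mu$.
It is feasible exactly when $W \Pr_{y \sim \mu}[x_i \neq y_i] \leq 1$ for all $i$.
The second equality is von Neumann's minimax theorem \cite{vN28}, which says that $\min_\mu \max_i (\mu^{\mathsf T} A)_i = \max_q \min_y (Aq)_y$ for every real matrix $A$.
Here $A(y,i)$ is 1 if $x_i \neq y_i$ and 0 otherwise.

\paragraph{Kolmogorov complexity.}
A \emph{prefix machine} $M$ receives a binary program and a condition $\tau$, and for each $\tau$ the programs on which it halts form a prefix-free set.\footnote{This set may depend on $\tau$. This is the standard convention \cite{LV08}, on which the coding bounds in \cite{LM04,SS06,AKPVZ21} also rely.}
Let $K_M(i \mid \tau)$ be the length of a shortest program on which $M$ outputs $i$ under the condition $\tau$.
As usual, $K$ denotes this quantity for a fixed \emph{optimal} prefix machine: for every prefix machine $M$ there is a constant $c_M$ such that $K \leq K_M + c_M$ \cite{LV08}.

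\emph{Kraft's theorem} \cite[Theorem 5.2.1]{CT06} states that non-negative integers $\ell_1, \ldots, \ell_m$ are the word lengths of some binary prefix-free code if and only if $\sum_j 2^{-\ell_j} \leq 1$.

\section{Classical Adversary Bounds}

The five bounds below are those of \cite{AKPVZ21}.
We write suprema and infima where the existence of an optimal solution is not needed.

\paragraph{Relational adversary bound \cite{Aar06}.}
A \emph{relation} is a symmetric function $R : S \times S \to \mathbb R_{\geq 0}$, not identically zero, that vanishes on the pairs with $f(x) = f(y)$.
Put
\begin{equation*}
\theta(x,i) = \frac{\sum_{y} R(x,y)}{\sum_{y : x_i \neq y_i} R(x,y)}, \qquad
\val(R) = \min_{\substack{x,y :\, R(x,y) > 0 \\ i \in \Delta(x,y)}} \max\{\theta(x,i), \theta(y,i)\}.
\end{equation*}
The ratio $\theta(x,i)$ is defined when its denominator is positive, as it is for every ratio occurring in $\val(R)$.
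Then $\CRA(f) = \sup_R \val(R)$.

\paragraph{Rank-1 relational adversary bound \cite{AKPVZ21}.}
The bound $\CRA_1(f)$ is the same supremum, restricted to relations of the form $R(x,y) = \max\{u(x)v(y), u(y)v(x)\}$ with $u, v : S \to \mathbb R_{\geq 0}$.

\paragraph{Weighted adversary bound \cite{Amb03,LM04}.}
A \emph{weight scheme} consists of a relation $R$ and numbers $w'(x,y,i)$, which are zero if $x_i = y_i$ or $f(x) = f(y)$, and are at least $R(x,y)$ otherwise.
Its value is obtained from $\val(R)$ by replacing the denominator of each $\theta(x,i)$ with $\sum_y w'(x,y,i)$.
The supremum of these values is $\CWA(f)$.

\paragraph{Minimax over probability distributions \cite{LM04}.}
For a family $a = (a_x)_{x \in S}$ of functions $a_x : [n] \to \mathbb R_{\geq 0}$, define its \emph{overlap} by
\begin{equation*}
\omega(a) = \min_{x,y :\, f(x) \neq f(y)} \ \sum_{i \in \Delta(x,y)} \min\{a_x(i), a_y(i)\}.
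\end{equation*}
Then $\CMM(f) = 1/\max_p \omega(p)$, where $p$ ranges over families of probability distributions on $[n]$.

\paragraph{Kolmogorov complexity bound \cite{LM04}.}
For a finite binary string $\sigma$, let $k^\sigma_x(i) = 2^{-K(i \mid x,\sigma)}$.
Then $\CKA(f) = 1/\sup_\sigma \omega(k^\sigma)$.

\section{Equivalence of the Adversary Bounds}

The following statement is the main theorem of \cite{AKPVZ21}, with its second item strengthened.

\begin{theorem} \label{thm:main}
Every non-constant $f : S \to H$ with $S \subseteq G^n$ satisfies
\begin{itemize}
\item $\fbs(f) \leq \CRA_1(f) \leq \CRA(f) = \CWA(f)$,
\item $\CWA(f) \leq 2\CMM(f) \leq 2\CKA(f)$,
\item $\CKA(f) = \Theta(\CMM(f))$, with constants that depend only on the optimal prefix machine.
\end{itemize}
If $f$ is total, then in addition $\fbs(f) = \CMM(f)$.
\end{theorem}

It is the combination of the next four propositions.

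\subsection{Fractional Block Sensitivity and the Weighted Adversary}

\begin{proposition} \label{prop:easy}
$\fbs(f) \leq \CRA_1(f) \leq \CRA(f) = \CWA(f)$.
\end{proposition}

\begin{proof}
Fix $x \in S$ and an optimal $\mu$ in \eqref{eq:game}.
Take the rank-1 relation in which $u$ is the indicator of $x$ and $v = \mu$.
Every pair of positive weight contains $x$, and $\theta(x,i) = 1/\Pr_{y \sim \mu}[x_i \neq y_i] \geq \fbs(f,x)$ whenever it is defined.
This gives the first inequality, and the second holds by definition.

For a fixed $R$, decreasing $w'$ can only increase the value of a weight scheme.
The smallest permitted choice is $w'(x,y,i) = R(x,y)$ for $i \in \Delta(x,y)$, and its value is $\val(R)$.
\end{proof}

\subsection{Relational Adversary and Minimax over Distributions}

This is the step that replaces the Kolmogorov complexity argument of \cite{LM04}.

\begin{proposition} \label{prop:average}
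$\CRA(f) \leq 2\CMM(f)$.
\end{proposition}

\begin{proof}
Let $R$ be a relation and $p$ a family of probability distributions.
Non-negative numbers satisfy $\min\{a,b\}\max\{s,t\} \leq as + bt$, so for every pair with $R(x,y) > 0$,
\begin{align*}
\omega(p)\val(R) &\leq \sum_{i \in \Delta(x,y)} \min\{p_x(i), p_y(i)\} \max\{\theta(x,i), \theta(y,i)\} \\
&\leq \sum_{i \in \Delta(x,y)} p_x(i)\,\theta(x,i) + \sum_{i \in \Delta(x,y)} p_y(i)\,\theta(y,i).
\end{align*}
Draw $(x,y)$ with probability proportional to $R(x,y)$.
Given $x$, an index $i$ lies in $\Delta(x,y)$ with probability $1/\theta(x,i)$, or with probability zero if $\theta(x,i)$ is undefined.
Thus the first sum in the last line has expectation at most $\sum_i p_x(i) = 1$.
Since $R$ is symmetric, so does the second.
Hence $\omega(p)\val(R) \leq 2$ for all $p$ and $R$.
\end{proof}

\subsection{Kolmogorov Complexity and Minimax over Distributions}

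\begin{proposition} \label{prop:coding}
$\CMM(f) \leq \CKA(f) = O(\CMM(f))$.
\end{proposition}

\begin{proof}
For any $\sigma$ and $x$, the shortest programs for the indices $1, \ldots, n$ under the condition $(x,\sigma)$ form a prefix-free code.
By Kraft's theorem, $\sum_i k^\sigma_x(i) \leq 1$.
We can therefore increase each $k^\sigma_x$ to a probability distribution, and this does not decrease the overlap.
Hence $\CMM(f) \leq \CKA(f)$.

Conversely, let $p$ maximize the overlap.
For each $x$, Kraft's theorem gives a prefix-free code with a word of length $\lceil \log_2 (1/p_x(i)) \rceil$ for each $i$ in the support of $p_x$.
Let $\sigma$ be the table of these codes, with one row for each $x \in S$.
Let $M$ be the machine that, under a condition $(x,\sigma)$, checks that row $x$ of $\sigma$ is a prefix-free code containing its program, and outputs the corresponding index; if the check fails, it does not halt.
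This is a prefix machine that does not depend on $f$.
Thus $k^\sigma_x(i) \geq 2^{-c_M-1} p_x(i)$ for all $x$ and $i$, and $\CKA(f) \leq 2^{c_M+1}\CMM(f)$.
\end{proof}

\subsection{Fractional Block Sensitivity and Minimax over Distributions}

\begin{proposition} \label{prop:total}
$\fbs(f) \leq \CMM(f)$, with equality if $f$ is total.
\end{proposition}

\begin{proof}
For every family of distributions $p$ and every $x$, the definition of the overlap and \eqref{eq:game} give
\begin{equation*}
\omega(p) \leq \min_{y \in Y_x} p_x(\Delta(x,y)) \leq 1/\fbs(f,x).
\end{equation*}
This proves the inequality.

Now let $f$ be total, and for each $x$ let $p_x$ be an optimal $q$ in \eqref{eq:game}.
Given $x, y$ with $f(x) \neq f(y)$, define a hybrid input $z$ by $z_i = y_i$ if $p_x(i) \leq p_y(i)$, and $z_i = x_i$ otherwise.
Comparing the contributions of each index, we get
\begin{equation*}
\sum_{i \in \Delta(x,y)} \min\{p_x(i), p_y(i)\} = p_x(\Delta(x,z)) + p_y(\Delta(y,z)).
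\end{equation*}
Since $f$ is total, $f(z)$ is defined, and it differs from at least one of $f(x)$ and $f(y)$.
By \eqref{eq:game}, the corresponding term on the right is at least $1/\fbs(f)$.
Hence $\omega(p) \geq 1/\fbs(f)$, and $\CMM(f) \leq \fbs(f)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{A Matching Construction} \label{sec:tight}

The constant in Proposition~\ref{prop:average} is optimal, even for the rank-1 bound.
The example is the ``greater than half'' function, which is used in \cite{AKPVZ21} to separate $\fbs(f)$ from the adversary bounds.

\begin{theorem}
For every $m \geq 1$, there is a partial Boolean function $f$ on $2m$ bits with $\CRA_1(f) \geq m$ and $\CMM(f) \leq (m+1)/2$.
\end{theorem}

\begin{proof}
Let $S$ consist of the unit vectors $e_1, \ldots, e_{2m}$, and let $f(e_i)$ be 0 for $i \leq m$ and 1 for $i > m$.
Inputs with different values have the form $e_i, e_j$ with $i \leq m < j$, and $\Delta(e_i,e_j) = \{i,j\}$.

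Take $u$ and $v$ to be the indicators of $f^{-1}(0)$ and $f^{-1}(1)$.
Then $\theta(e_i,j) = \theta(e_j,i) = m$ for every such pair, so $\CRA_1(f) \geq m$.
Next, for each $i \in [2m]$, let $p_{e_i}$ be uniform on the set consisting of $i$ and the $m$ indices of the other half.
Then $\omega(p) = 2/(m+1)$, so $\CMM(f) \leq (m+1)/2$.
\end{proof}

\section{Open Ends}

\paragraph{The Constant for Total Functions.}
By Theorem~\ref{thm:main}, the ratio $\CRA(f)/\fbs(f)$ lies between 1 and 2 for every total $f$.
The example of Section~\ref{sec:tight} is partial, so it does not determine the best upper bound on this ratio.
Can the ratio approach 2 for total functions?

\end{document}
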